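\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Nonuniform measure rigidity without a time change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin, Katok and Rodriguez Hertz proved that positive entropy forces absolute continuity for ergodic invariant measures of $C^{1+\theta}$ actions of $\Z^k$ in dimension $k+1$, and of $\R^k$ in dimension $2k+1$, when $k\ge2$ and the Lyapunov exponents are in general position. We give a short proof of this theorem. The measurable time change of the original proof, and the theory developed for it, are replaced by two computations with conditional entropy.
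\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rigidity of positive entropy measures for actions of higher rank abelian groups. For algebraic actions the subject goes back to Rudolph \cite{Ru} and to Katok and Spatzier \cite{KS}. Kalinin and Katok \cite{KK} extended it to nonuniformly hyperbolic actions on the torus that are homotopic to linear ones. Kalinin, Katok and Rodriguez Hertz \cite{KKRH} then proved a theorem whose hypotheses involve no algebraic model. Our purpose is to give a short proof of that theorem.

As in \cite{KKRH}, manifolds are compact and invariant measures are Borel probabilities. The Lyapunov exponents of an ergodic measure for an action of $\Z^k$ or $\R^k$ are regarded as linear functionals on $\R^k$. We count them with multiplicity, and for $\R^k$ we leave out the $k$ zero exponents of the orbit directions. In both cases of the theorem this leaves $k+1$ exponents.

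\begin{definition}
The exponents $\chi_1,\dots,\chi_{k+1}$ are \emph{in general position} if any $k$ of them are linearly independent.
\end{definition}

For $k\ge2$ this is equivalent to the condition used in \cite{KKRH}.

\begin{Theorem}[Kalinin, Katok, Rodriguez Hertz]
Let $k\ge2$ and $\theta>0$, and let $\alpha$ be either
\begin{enumerate}
\item a $C^{1+\theta}$ action of $\Z^k$ on a manifold $M$ of dimension $k+1$, or
\item a locally free $C^{1+\theta}$ action of $\R^k$ on a manifold $M$ of dimension $2k+1$.
\end{enumerate}
If $\mu$ is an ergodic invariant measure whose Lyapunov exponents are in general position, and $h_\mu(\alpha(\bt))>0$ for some $\bt$, then $\mu$ is absolutely continuous.
\end{Theorem}

The essential point is to show that the conditional measures of $\mu$ along a Lyapunov line field $E$ are translation invariant up to scalars. In the algebraic case one uses elements that act isometrically on $E$. A smooth action need not have such elements. In \cite{KKRH} they are created by a measurable time change. This requires H\"older estimates for a Lyapunov metric, the construction of an invariant measure and of stable ``foliations'' for the new action, and a description of the Pinsker algebra of a map that is no longer smooth. The later papers \cite{KRH1,KRH2} rest on the same construction, and we know of no earlier proof that avoids it.

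Our proof uses none of these steps and no element with zero exponent on $E$. We look at a conditional measure at $n$ successive scales and record one bit at each scale. The resulting word can be read along the orbit of \emph{any} element that contracts $E$. In higher rank there are two such elements whose forward orbits carry almost independent information. A word that can be read from both has entropy $o(n)$, and this gives translation invariance. The derivative along $E$ does not have to be controlled, because it only determines a position in the word, and a position costs $O(\log n)$ to record. This argument occupies Section~\ref{scenery} and is the new part of the paper.

The plan of showing that the conditional measures carry no entropy, and deducing their invariance, comes from the algebraic case. It is due to Rudolph \cite{Ru}, was developed by Einsiedler and Lindenstrauss \cite{EL}, and is closely related to the $\pi$-partition trick of \cite{KS}. The study of a measure through its ``scenery'' of rescalings goes back to Furstenberg and was applied to rigidity by Hochman \cite{H}. The reduction in Section~\ref{main} follows \cite{KKRH} and \cite{L}. The affine parameters of Section~\ref{affine} are those of \cite{KK}, and the recurrence argument of Section~\ref{conclusion} is a version of one in \cite{KS,KK}. We include proofs of these steps. The results that we quote are general facts of ergodic theory and Pesin theory, and they are stated in Section~\ref{prelim}.

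\section{Preliminaries}\label{prelim}

\subsection{Lyapunov exponents and suspension}
The suspension of a $\Z^k$ action on $M$ is a locally free $\R^k$ action on $(\R^k\times M)/\Z^k$. An ergodic measure $\mu$ gives an ergodic measure that is locally the product of Lebesgue measure and $\mu$. The exponents and the entropies of integer elements are unchanged. Hence case (1) of the Main Theorem follows from case (2).

From now on $\alpha$ is a locally free $C^{1+\theta}$ action of $\R^k$ on a compact manifold $M$, and $\mu$ is an ergodic invariant measure. We call the maps $g=\alpha(\bt)$ \emph{elements}, and write $\chi(g)=\chi(\bt)$ and $h(g)=h_\mu(g)$. At almost every point
\[
TM=E_g^-\oplus E_g^0\oplus E_g^+,
\]
according to the signs of the exponents of $g$. If no Lyapunov exponent vanishes at $g$, then $E^0_g$ is the tangent space $T\cO$ to the orbit. By a theorem of Pugh and Shub \cite{PS1}, $\alpha(\bt)$ is ergodic for all $\bt$ outside a countable union of hyperplanes. In particular, ergodic elements are dense.

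\subsection{Invariant manifolds}
For an element $g$ put
\[
\W^+_g(x)=\Big\{y:\ \limsup_{n\to\infty}\tfrac1n\log\dist(g^{-n}x,g^{-n}y)<0\Big\},\qquad \W^-_g=\W^+_{g^{-1}}.
\]
These sets are permuted by every element. We use three facts about them.

\begin{itemize}
\item[(W1)] For a.e.\ $x$, $\W_g^+(x)$ is an injectively $C^1$ immersed Euclidean space tangent at $x$ to $E^+_g$. For $y\in\W^+_g(x)$, the images under $Dg^{-n}$ of its tangent spaces at $x$ and at $y$ approach each other exponentially fast, locally uniformly in $y$. This is the unstable manifold theorem \cite[Chapters 7, 8]{BP}.

\item[(W2)] If $E^+_g\subset E^+_{g'}$, then $\W^+_g(x)\subset\W^+_{g'}(x)$ for a.e.\ $x$. See \cite[Proposition 4.5]{BRW}.

\item[(W3)] Up to a $\mu$-null set, $M$ is covered by countably many compact sets $\Lambda$ of the following kind. In a chart $U\times V$ containing $\Lambda$, the local stable manifolds $W^-(x)\subset\W^-_g(x)$, $x\in\Lambda$, are graphs over $U$. They are pairwise equal or disjoint and vary continuously in the $C^1$ topology. The holonomy along them between any two $C^1$ transversals preserves sets of zero volume. This is Pesin's absolute continuity theorem; see \cite[Chapter 8]{BP} and \cite{PS2}.
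\end{itemize}

\subsection{Entropy}
We use the basic properties of conditional entropy \cite{Ro} freely, and identify a measurable function with the partition into its level sets. We write $\xi\le\xi'$ if $\xi'$ refines $\xi$, denote conditional measures by $\mu^\xi_x$, and put $\cQ^n_g=\bigvee_{m=0}^{n-1}g^{-m}\cQ$. In (E1)--(E3), $g$ may be any $C^{1+\theta}$ diffeomorphism of $M$ with an ergodic invariant measure.

\begin{itemize}
\item[(E1)] There is a measurable partition $\xi$ such that $g^{-n}\xi$ increases to the partition into points and, for a.e.\ $x$, the atom $\xi(x)$ is a bounded neighborhood of $x$ in $\W^+_g(x)$. Every compact subset of this leaf lies in $(g^n\xi)(x)$ for large $n$. See \cite[Proposition 3.1]{LS} and \cite[Lemma 3.1.1]{LY}. We call $\xi$ an \emph{unstable partition} for $g$.

\item[(E2)] For this partition, $h(g)=H(g^{-1}\xi\mid\xi)$ \cite[Corollary 5.3]{LY}.

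\item[(E3)] The entropy $h(g)$ is at most the sum of the positive exponents \cite{Rue}. Equality holds if and only if the conditional measures on $\W^+_g$ are absolutely continuous, meaning that a.e.\ $\mu^\xi_x$ is absolutely continuous with respect to the volume of the leaf \cite{LS}, \cite[Theorem A]{LY}.

\item[(E4)] A skew product that acts on the fibers by translations of a compact metrizable abelian group, equipped with Haar measure, has the same entropy as its base. This is a case of the Abramov--Rokhlin formula \cite{AR}.
\end{itemize}
The results of \cite{LY} are stated there for $C^2$ maps. They hold for $C^{1+\theta}$ maps by \cite{B}.

\section{Proof of the Main Theorem}\label{main}

Here we derive case (2) from Theorem~\ref{tech} below. Let $E_1,\dots,E_{k+1}$ be the line fields that correspond to $\chi_1,\dots,\chi_{k+1}$.

\subsection{Elements with one expanding direction have positive entropy}

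\begin{lemma}\label{zero}
Let $g$ be an ergodic element with $h(g)=0$. If $E^+_{g'}\subset E^-_g$, then $h(g')=0$.
\end{lemma}

\begin{proof}
Let $\xi$ be an unstable partition for $g^{-1}$. By (E2) all the partitions $g^n\xi$, $n\in\Z$, agree mod $0$. By (E1) each of them is therefore the partition into points, and some set $A$ of full measure meets every leaf of $\W^-_g$ at most once. By (W2) we may assume that $A$ also meets every leaf of $\W^+_{g'}$ at most once. Almost every ergodic component of $\mu$ for $g'$ is carried by $A$, and so has zero entropy by (E2).
\end{proof}

By general position, $(\chi_1,\dots,\chi_{k+1})$ maps $\R^k$ isomorphically onto a hyperplane $\sum c_iy_i=0$ in $\R^{k+1}$, with all $c_i\neq0$. Suppose that the $c_i$ have different signs. Then all the $\chi_i$ are negative at some ergodic element $g$. We have $h(g)=0$ by (E3), so every element has zero entropy by Lemma~\ref{zero}, contrary to the hypothesis. We may therefore take all $c_i>0$.

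Define $\bs_i\in\R^k$ by $c_i\chi_i(\bs_i)=k$ and $c_j\chi_j(\bs_i)=-1$ for $j\ne i$. These $k+1$ vectors span $\R^k$ and add up to zero, so $0$ is interior to their convex hull. After a small perturbation that keeps this last property, the elements $f_i=\alpha(\bs_i)$ are ergodic and
\begin{equation}\label{fi}
E^+_{f_i}=E_i,\qquad E^-_{f_i}=\bigoplus_{j\ne i}E_j .
\end{equation}

We claim that $h(f_i)>0$ for every $i$. Otherwise Lemma~\ref{zero} gives $h(f_j)=0$ for all $j$. Any element $g$ has $\chi_j(g)\le0$ for some $j$, and then $E^+_g\subset E^-_{f_j}$. So the lemma gives $h(g)=0$ for every $g$, again a contradiction.

\subsection{Absolute continuity of $\mu$}
The linear functional $\sum_j\chi_j$ cannot be negative at all the $\bs_i$. Renumber so that it is nonnegative at $\bs_1$, and put $f=f_1$. Since $k\ge2$, we also have the elements $a=f_2$ and $b=f_3$. By \eqref{fi}, Theorem~\ref{tech} applies to $f,a,b$. As $h(f)>0$, the conditional measures on $\W_f^+$ are absolutely continuous. Now (E3) gives
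\[
h(f)=\chi_1(f)\ \ge\ \sum_{j\ne1}\chi_j(f^{-1})\ \ge\ h(f^{-1})=h(f).
\]
Thus equality holds in (E3) for $f^{-1}$, and the conditional measures on $\W^-_f$ are absolutely continuous too.

It remains to apply Fubini's theorem, as in \cite[Section 5]{L}. Let $N$ be a Borel set of zero volume, and let $\Lambda\subset U\times V$ be as in (W3) for $f$. We must show that $\mu(N\cap\Lambda)=0$. Let $B$ be the set of $x\in\Lambda$ such that $N$ has positive volume in $W^-(x)$. The set $(N\cap\Lambda)\setminus B$ has zero volume in each stable leaf, since this is so near each of its points. Hence it is $\mu$-null, and it suffices to prove that $\mu(B)=0$.

Label the graphs $W^-(x)$ by their intersections with a fixed transversal $\{p_0\}\times V$. For a.e.\ $p\in U$ the set $N$ is null in $\{p\}\times V$. For such $p$, by (W3), the labels of the graphs that meet $N$ over $p$ form a null set. By Fubini's theorem, the labels of the graphs through points of $B$ form a null set. By (W3) again, $B$ is null in every $C^1$ transversal.

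For a typical $x$ consider the $C^1$ map
\[
\psi:\R^k\times\W^+_f(x)\to M,\qquad \psi(\bt,y)=\alpha(\bt)y .
\]
At a point of $\psi^{-1}(B)$ its derivative is an isomorphism onto $T\cO\oplus E^+_f$, which is a complement of $E^-_f$. Near such a point $\psi$ parametrizes a transversal. So $\psi^{-1}(B)$ has zero volume, and is therefore null for $d\bt\times\mu^\xi_x$, where $\xi$ is an unstable partition for $f$. Integrating over $x$ gives
\[
\mu(B)=\int_{[0,1]^k}\mu(\alpha(-\bt)B)\,d\bt=0.
\]
This proves the Main Theorem. \qed

\section{The technical theorem}

The next statement places no restriction on the dimension of $M$.

\begin{theorem}\label{tech}
Let $f,a,b$ be elements of the action, with $f$ and $a$ ergodic. Suppose that $E=E^+_f$ is one-dimensional and that
\[
E\subset E^-_a\cap E^-_b,\qquad E^+_a\subset E^-_b .
\]
Then either $h(f)=0$ or the conditional measures of $\mu$ on $\W^+_f$ are absolutely continuous.
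\end{theorem}

In the proof we write $\W=\W^+_f$, denote by $\chi$ the exponent of $E$, and fix an unstable partition $\xi$ for $f$. Vectors in $E$ are always taken to be nonzero. We discard null sets invariant under $f,a,b$ without comment.

\subsection{Outline of the proof of Theorem \ref{tech}}
A vector $v\in E(x)$ determines an affine coordinate on $\W(x)$. In this coordinate the conditional measure becomes a measure $\nu_v$ on $\R$, and the map $v\mapsto\nu_v$ is invariant under $Df$, $Da$ and $Db$ (Section~\ref{affine}).

In Section~\ref{scenery} we consider any function $F:E\to\{0,1\}$ with this invariance. Using $a$ and $b$, we show that the word formed by the values of $F$ at $v,\la v,\dots,\la^{n-1}v$, for a suitable $\la>1$, has entropy $o(n)$. Using $f$, we deduce that $F$ does not change when $v$ is translated along the leaf. Applied to functions of $\nu_v$, this produces translations that preserve $\nu_v$ up to a scalar (Section~\ref{conclusion}).

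\section{Affine parameters and leafwise measures}\label{affine}

We first note that $E$ has no invariant unit of length.

\begin{lemma}\label{length}
If $\ell:M\to[0,\infty]$ is measurable and $\ell(fx)=\|Df|_{E(x)}\|\,\ell(x)$, then $\ell=0$ a.e.\ or $\ell=\infty$ a.e.
\end{lemma}

\begin{proof}
For a.e.\ $x$ with $0<\ell(x)<\infty$ we have $\ell(f^nx)\to\infty$. By Poincar\'e recurrence such points form a null set. The sets $\{\ell=0\}$ and $\{\ell=\infty\}$ are invariant, and $f$ is ergodic.
\end{proof}

Call two vectors $v,w$ tangent to the same leaf of $\W$ \emph{parallel} if they define the same orientation of the leaf and
\[
\|Df^{-n}v\|\,/\,\|Df^{-n}w\|\to1\qquad(n\to\infty).
\]
The function $L\mapsto\log\|Df^{-1}|_L\|$ is H\"older on the bundle of tangent lines of $M$. So by (W1) the logarithm of the ratio converges for all $v,w$ tangent to a typical leaf, locally uniformly. Hence each $v\in E(x)$ extends to a unique field of parallel vectors on $\W(x)$, and this field is continuous and nowhere zero. Its integral curve through $x$ is a $C^1$ diffeomorphism $\gamma_v$ from an open interval $I_v\ni0$ onto $\W(x)$, with $\gamma_v'(0)=v$.

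Any element $g$ commutes with $f$, so
\[
\|Df^{-n}Dg\,v\|=\|Dg|_{L_n}\|\,\|Df^{-n}v\|,
\]
where $L_n$ is the line spanned by $Df^{-n}v$. By (W1) and the uniform continuity of $Dg$, it follows that $Dg$ takes parallel vectors to parallel vectors. Thus $g\circ\gamma_v=\gamma_{Dg\,v}$. The positive quantity $\ell(x)=\|v\|\dist(0,\R\setminus I_v)$ does not depend on $v\in E(x)$ and satisfies the hypothesis of Lemma~\ref{length}. Therefore $I_v=\R$.

We now recall the usual construction of measures on whole leaves. Atoms of $f^n\xi$ contain arcs, so an atom of $f^{n+1}\xi$ is, mod $0$, a countable union of them. Hence $\mu_x^{f^n\xi}$ is a normalized restriction of $\mu_x^{f^{n+1}\xi}$. By (E1), multiples of these measures fit together to a Radon measure $\mu^\W_x$ on $\W(x)$. On a set of full measure, $x$ lies in the support of $\mu^\W_x$, and up to a scalar $\mu^\W_x$ depends only on the leaf. For any element $g$, the partitions $g\xi$ and $\xi\vee g\xi$ also have the properties listed in (E1), and the same countability argument shows that they lead to the same measures. So $g_*\mu^\W_x$ is proportional to $\mu^\W_{gx}$ for a.e.\ $x$.

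For $v\in E(x)$ let $\nu_v$ be the pullback of $\mu^\W_x$ by $\gamma_v$, normalized by $\nu_v([-1,1])=1$. It depends measurably on $v$, and we have shown that
\begin{equation}\label{inv}
\nu_{Dg\,v}=\nu_v\qquad\text{for }g=f,a,b.
\end{equation}
If $y=\gamma_v(s)$ is another typical point and $w\in E(y)$ is parallel to $v$, then $\gamma_w=\gamma_v(\cdot+s)$. Hence
\begin{equation}\label{transl}
\nu_w\ \text{ is proportional to }\ \nu_v(\cdot+s).
\end{equation}

\section{The scenery and its properties}\label{scenery}

Throughout this section $F:E\to\{0,1\}$ is a measurable function such that $F\circ Dg=F$ for $g=f,a,b$.

\subsection{Construction of the scenery}
Fix $\la>1$ with $\log\la<\min(|\chi(a)|,|\chi(b)|)$, and let
\[
X=\{v\in E:\ 1\le\|v\|<\la\}.
\]
Give $X$ the probability measure $\hat\mu$ that projects to $\mu$ and is proportional to $dv/\|v\|$ on each fiber. An element $g$ acts on $X$ by
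\begin{equation}\label{hat}
\hat g\,v=\la^{c(v)}Dg\,v,
\end{equation}
where $c(v)$ is the unique integer for which the right side is in $X$. A measurable section of $E$ identifies $X$ with $M\times(\R^\times/\la^\Z)$. Then $\hat\mu$ becomes the product of $\mu$ and Haar measure, and $\hat g$ acts on the fibers by translations. So $\hat g$ preserves $\hat\mu$, and $h(\hat g)=h(g)$ by (E4). We regard partitions of $M$ as partitions of $X$.

The \emph{scenery} of length $n$ is the word
\[
Z_n(v)=\big(F(v),F(\la v),\dots,F(\la^{n-1}v)\big),\qquad v\in X.
\]
Its letters are numbered from $0$. The next lemma expresses the fact that it can be read along the orbit of either $a$ or $b$.

\begin{lemma}\label{read}
For $g\in\{a,b\}$ and every finite partition $\cQ$ of $M$,
\[
H(Z_n\vee\cQ^n_g)\le n\,h(g)+o(n).
\]
\end{lemma}

\begin{proof}
The function $|c|$ in \eqref{hat} is bounded by an integer $C$. Put $c_m=\sum_{i=0}^{m-1}c\circ\hat g^i$, so that $\hat g^mv=\la^{c_m(v)}Dg^mv$ and
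\[
F(\la^i\hat g^mv)=F(\la^{i+c_m(v)}v).
\]
Let $\cP$ be the finite partition of $X$ given by the values of $c$ and $Z_C$. Then $\cP^n_{\hat g}$ determines $c_0,\dots,c_n$. For each $m<n$ it also determines the letters $F(\la^jv)$ with $c_m\le j<c_m+C$. These intervals cover $[0,c_n)$, because $c_0=0$ and $c_{m+1}\le c_m+C$. So $\cP^n_{\hat g}$ determines $Z_n$ on the set $\{c_n\ge n\}$.

Since $c_n/n\to|\chi(g)|/\log\la>1$ a.e., we get
\[
H(Z_n\mid\cP^n_{\hat g})\le \hat\mu\{c_n<n\}\cdot n\log2=o(n).
\]
Hence $H(Z_n\vee\cQ^n_g)\le H((\cP\vee\cQ)^n_{\hat g})+o(n)\le n\,h(\hat g)+o(n)$.
\end{proof}

\subsection{The scenery has zero entropy}

\begin{proposition}\label{small}
$H(Z_n)=o(n)$.
\end{proposition}

\begin{proof}
Let $\eta$ be an unstable partition for $a$, and let $\e>0$. Take an increasing sequence of finite partitions of $M$ with $\mu$-null boundaries and diameters tending to zero. Both $h(b)$ and $H(a^{-1}\eta\mid\eta)=h(a)$ are finite, so some member $\cQ$ of the sequence satisfies
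\[
h(b,\cQ)>h(b)-\e,\qquad H(a^{-1}\eta\mid\eta\vee\cQ)<\e .
\]

First we use $b$ to show that $\eta$ almost determines $Z_n$. Choose $x$ with law $\mu$, and then $y$ with law $\mu^\eta_x$. Since $E^+_a\subset E^-_b$, (W2) gives $\dist(b^mx,b^my)\to0$ almost surely. The point $b^mx$ has law $\mu$ and $\cQ$ has null boundary. So the probability that $b^mx$ and $b^my$ lie in the same atom of $\cQ$ tends to $1$:
\[
\int\sum_{Q\in\cQ}\mu^\eta_x(b^{-m}Q)^2\,d\mu(x)\to1 .
\]
Thus $\max_Q\mu^\eta_x(b^{-m}Q)\to1$ in measure, and $H(b^{-m}\cQ\mid\eta)\to0$. Summing over $m<n$ gives $H(\cQ^n_b\mid\eta)=o(n)$. Together with Lemma~\ref{read} and the bound $H(\cQ^n_b)\ge n\,h(b,\cQ)$, this yields
\begin{equation}\label{useb}
H(Z_n\mid\eta)\le H(Z_n\mid\cQ^n_b)+H(\cQ^n_b\mid\eta)\le\e n+o(n).
\end{equation}

Next we use $a$ to remove the conditioning on $\eta$. By (E2) and the chain rule,
\begin{align*}
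n\,h(a)=H(a^{-n}\eta\mid\eta)
&\le H(\cQ^n_a\mid\eta)+\sum_{m=0}^{n-1}H(a^{-m-1}\eta\mid a^{-m}\eta\vee\cQ^n_a)\\
&\le H(\cQ^n_a\mid\eta)+\e n .
\end{align*}
On the other hand, by \eqref{useb} and Lemma~\ref{read},
\begin{align*}
H(\cQ^n_a\mid\eta)&\le H(Z_n\mid\eta)+H(\cQ^n_a\mid Z_n)\\
&\le\e n+n\,h(a)-H(Z_n)+o(n).
\end{align*}
Therefore $H(Z_n)\le2\e n+o(n)$, and $\e$ was arbitrary.
\end{proof}

\subsection{Invariance along the leaves}
Fix a measurable section $u$ of $E$ that is parallel along each atom of $\xi$. To obtain one, select measurably a unit vector of $E$ over one point of each atom, and extend it by parallel vectors. Let $R=\{r\in\R:1\le|r|<\la\}$.

\begin{proposition}\label{parallel}
For a.e.\ $r\in R$, the function $x\mapsto F(ru(x))$ is $\xi$-measurable mod $0$.
\end{proposition}

\begin{proof}
For $m\in\Z$ put $u_m(x)=Df^m\,u(f^{-m}x)$. This section is parallel along the atoms of $f^m\xi$. For $v\in X$ based at $x$, define $j_m(v)\in\Z$ and $r_m(v)\in R$ by
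\[
\la^{j_m}v=r_m\,u_m(x).
\]
Put
\[
G_m(v)=F(\la^{j_m}v),\qquad \zeta_m=f^m\xi\vee r_m .
\]
Then $r_m=r_0\circ\hat f^{-m}$, $G_m=G_0\circ\hat f^{-m}$ and $\zeta_m=\hat f^m\zeta_0$. In the coordinates $(x,r_0)$ the measure $\hat\mu$ is a product and $G_0=F(r_0u(x))$. So we have to prove that $H(G_0\mid\zeta_0)=0$.

We need two observations. First, for $m\le m'$ the ratio $u_m/u_{m'}$ is constant on the atoms of $f^m\xi$, and
\[
r_m\cdot(u_m/u_{m'})=\la^{j_m-j_{m'}}\,r_{m'} .
\]
So $\zeta_m$ determines both $j_m-j_{m'}$ and $r_{m'}$. In particular $\zeta_{m'}\le\zeta_m$, and $\zeta_{-N}$ increases to the partition of $X$ into points as $N\to\infty$.

Second,
\[
j_m\log\la=\log\|u(f^{-m}x)\|-\log\|Df^{-m}|_{E(x)}\|+O(1).
\]
The law of the first term on the right does not depend on $m$. Hence $j_m/m$ converges in measure to $\kappa=\chi(f)/\log\la>0$ as $m\to\infty$. Fix an integer $K>2\kappa$. Then
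\begin{equation}\label{range}
\max_{n<m\le2n}\hat\mu\{j_m\notin[0,Kn)\}\to0\qquad(n\to\infty).
\end{equation}

Now mark one position in the scenery:
\[
Y_n=(Z_{Kn},\ j_{2n}\bmod Kn).
\]
By Proposition~\ref{small}, $H(Y_n)\le H(Z_{Kn})+\log(Kn)=o(n)$. Let $n<m\le2n$. By the first observation, $Y_n$ and $\zeta_m$ together determine $j_m\bmod Kn$, and hence the letter of $Z_{Kn}$ in that position. This letter is $G_m$ whenever $0\le j_m<Kn$. As $G_m$ takes only two values, \eqref{range} implies
\[
\delta_n:=\max_{n<m\le2n}H(G_m\mid Y_n\vee\zeta_m)\to0 .
\]

Fix $N\ge1$. For $n<m\le2n$ we have
\begin{align*}
H(G_0\mid\zeta_0)-H(G_0\mid\zeta_{-N})
&=H(G_m\mid\zeta_m)-H(G_m\mid\zeta_{m-N})\\
&\le H(G_m\vee Y_n\mid\zeta_m)-H(G_m\vee Y_n\mid\zeta_{m-N})\\
&\le H(Y_n\mid\zeta_m)-H(Y_n\mid\zeta_{m-N})+\delta_n .
\end{align*}
The first line uses the invariance of $\hat\mu$. The second uses the chain rule and the inequality $H(Y_n\mid G_m\vee\zeta_m)\ge H(Y_n\mid G_m\vee\zeta_{m-N})$.

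Average over the $n$ values of $m$. The sum on the right telescopes, leaving at most $N$ entropies with a plus sign, each at most $H(Y_n)$. Hence
\[
H(G_0\mid\zeta_0)-H(G_0\mid\zeta_{-N})\le\frac{N\,H(Y_n)}{n}+\delta_n .
\]
Letting $n\to\infty$ gives $H(G_0\mid\zeta_0)\le H(G_0\mid\zeta_{-N})$. The right side tends to $0$ as $N\to\infty$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{tech}}\label{conclusion}

For $v\in E$ let
\[
\Gamma_v=\{s\in\R:\ \nu_v(\cdot+s)\text{ is proportional to }\nu_v\}.
\]
This is a subgroup of $\R$. It is closed, because translation acts continuously on Radon measures.

Take a countable family of Borel sets $A$ that separates the Radon measures on $\R$. By \eqref{inv}, Proposition~\ref{parallel} applies to each function $F(v)=\mathbf 1_A(\nu_v)$. Choose one $r$ that works for all of them, and put $v(x)=ru(x)$. Then $\nu_{v(y)}=\nu_{v(x)}$ for a.e.\ $x$ and $\mu^\xi_x$-a.e.\ $y$. The vectors $v(x)$ and $v(y)$ are parallel, so \eqref{transl} shows that
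\begin{equation}\label{carried}
\mu^\xi_x\big(\gamma_{v(x)}(\Gamma_{v(x)})\big)=1\qquad\text{for a.e.\ }x .
\end{equation}

Put $\ell(x)=\|v\|\inf\{s>0:s\in\Gamma_v\}$, with $\inf\emptyset=\infty$. This does not depend on $v\in E(x)$, and by \eqref{inv} it satisfies the hypothesis of Lemma~\ref{length}. There are thus two cases.

If $\ell=\infty$ a.e., then $\Gamma_v=\{0\}$. By \eqref{carried}, $\mu^\xi_x$ is the point mass at $x$, and $h(f)=0$ by (E2).

If $\ell=0$ a.e., then $\Gamma_v=\R$. For a Borel set $N\subset\R$ of zero length, Fubini's theorem gives $\int\nu_v(N+s)\,ds=0$. So $\nu_v(N+s)=0$ for some $s$, and hence $\nu_v(N)=0$. Thus $\nu_v$ is absolutely continuous. Since $\gamma_v$ is a $C^1$ diffeomorphism, $\mu^\xi_x$ is absolutely continuous as well. \qed

\section{Concluding remarks}

\subsection{The role of higher rank}
The inclusion $E^+_a\subset E^-_b$ is used only for \eqref{useb}. It fails if some exponent is a negative multiple of $\chi$, since the corresponding direction is then expanded by both $a$ and $b$. This happens for the product of two hyperbolic automorphisms of the two-torus, viewed as a $\Z^2$ action, which has many singular invariant measures of positive entropy.

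\subsection{More general Lyapunov foliations}
The technical result of \cite{KKRH}, Theorem 4.1 there, treats any simple exponent $\chi$ of a hyperbolic measure that is not proportional to another exponent. The Main Theorem does not need this generality, but the proof above adapts to it. Choose $\bt\in\ker\chi$ at which no other exponent vanishes. Ergodic elements $a$ and $b$ close to $\alpha(\bt)$ and $\alpha(-\bt)$, with $\chi(a),\chi(b)<0$, satisfy the two inclusions in Theorem~\ref{tech}. Take $f=a^{-1}$. We used the equality $E=E^+_f$ only to have leaves tangent to $E$ with properties (W1) and (E1), and to express the atomic case as $h(f)=0$. Such leaves and partitions are constructed for coarse Lyapunov foliations in \cite{BRW}. With them, Sections \ref{affine}--\ref{conclusion} show that the conditional measures along $E$ are point masses or absolutely continuous.

\begin{thebibliography}{KKRH}

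\bibitem[AR]{AR} L. M. Abramov and V. A. Rokhlin, \emph{The entropy of a skew product of measure-preserving transformations}, Vestnik Leningrad. Univ. \textbf{17} (1962), no.~7, 5--13.

\bibitem[BP]{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Encyclopedia Math. Appl. \textbf{115}, Cambridge University Press, 2007.

\bibitem[B]{B} A. Brown, \emph{Smoothness of stable holonomies inside center-stable manifolds}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 3593--3618; arXiv:1608.05886.

\bibitem[BRW]{BRW} A. Brown, F. Rodriguez Hertz and Z. Wang, \emph{Smooth ergodic theory of $\Z^d$-actions}, J. Mod. Dyn. \textbf{19} (2023), 455--540. Numbering follows arXiv:1610.09997.

\bibitem[EL]{EL} M. Einsiedler and E. Lindenstrauss, \emph{Rigidity properties for commuting automorphisms on tori and solenoids}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 691--736; arXiv:2101.11120.

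\bibitem[H]{H} M. Hochman, \emph{Geometric rigidity of $\times m$ invariant measures}, J. Eur. Math. Soc. \textbf{14} (2012), 1539--1563; erratum, \textbf{15} (2013), 2463--2464.

\bibitem[KK]{KK} B. Kalinin and A. Katok, \emph{Measure rigidity beyond uniform hyperbolicity: invariant measures for Cartan actions on tori}, J. Mod. Dyn. \textbf{1} (2007), 123--146.

\bibitem[KKRH]{KKRH} B. Kalinin, A. Katok and F. Rodriguez Hertz, \emph{Nonuniform measure rigidity}, Ann. of Math. (2) \textbf{174} (2011), 361--400; arXiv:0803.3094.

\bibitem[KRH1]{KRH1} A. Katok and F. Rodriguez Hertz, \emph{Measure and cocycle rigidity for certain nonuniformly hyperbolic actions of higher-rank abelian groups}, J. Mod. Dyn. \textbf{4} (2010), 487--515; arXiv:1001.2473.

\bibitem[KRH2]{KRH2} A. Katok and F. Rodriguez Hertz, \emph{Arithmeticity and topology of smooth actions of higher rank abelian groups}, J. Mod. Dyn. \textbf{10} (2016), 135--172; arXiv:1305.7262.

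\bibitem[KS]{KS} A. Katok and R. Spatzier, \emph{Invariant measures for higher-rank hyperbolic abelian actions}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 751--778; corrections, \textbf{18} (1998), 503--507.

\bibitem[L]{L} F. Ledrappier, \emph{Propri\'et\'es ergodiques des mesures de Sina\"\i}, Publ. Math. IH\'ES \textbf{59} (1984), 163--188.

\bibitem[LS]{LS} F. Ledrappier and J.-M. Strelcyn, \emph{A proof of the estimation from below in Pesin's entropy formula}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 203--219.

\bibitem[LY]{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms. Part I: Characterization of measures satisfying Pesin's entropy formula}, Ann. of Math. (2) \textbf{122} (1985), 509--539.

\bibitem[PS1]{PS1} C. Pugh and M. Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. \textbf{23} (1971), 115--122.

\bibitem[PS2]{PS2} C. Pugh and M. Shub, \emph{Ergodic attractors}, Trans. Amer. Math. Soc. \textbf{312} (1989), 1--54.

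\bibitem[Ro]{Ro} V. A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys \textbf{22} (1967), no.~5, 1--52.

\bibitem[Ru]{Ru} D. Rudolph, \emph{$\times2$ and $\times3$ invariant measures and entropy}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 395--406.

\bibitem[Rue]{Rue} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\end{thebibliography}

\end{document}
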